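\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\bb}{\mathbb}
\newcommand{\refl}{\mathrm{Refl}}
\newcommand{\DSR}{\mathsf{DSR}}
\newcommand{\uDSR}{\mathsf{uDSR}}
\newcommand{\sDSR}{\mathsf{sDSR}}
\newcommand{\OSR}{\mathsf{OSR}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tU}{\mathsf{U}}
\newcommand{\tS}{\mathsf{S}}
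\newcommand{\tD}{\mathsf{D}}

\title[Patterns of diagonal stationary reflection]{All patterns of simultaneous and diagonal stationary reflection below $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all possible patterns of simultaneous and diagonal reflection for
stationary subsets of $S^{\omega_n}_\omega$, $2\le n<\omega$. ZFC imposes three
constraints, one of which is new: diagonal reflection of single sets implies
diagonal reflection of countable families. Relative to infinitely many
supercompact cardinals, every pattern obeying these constraints is consistent,
and the patterns can be chosen independently for all $n$. At $\omega_2$ we find
the exact consistency strength of every pattern. This answers two questions of
Fuchs and Lambie-Hanson.
\end{abstract}
\maketitle

\section{Introduction}

A principle of stationary reflection can be strengthened in two ways. One can ask
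that more sets reflect at a common point, or one can let the point itself help to
decide which sets have to reflect there. The first way leads to simultaneous
reflection, studied by Magidor \cite{Magidor}, and the second to the diagonal
principles of Larson \cite{Larson}, Fuchs \cite{Fuchs}, and Fuchs and
Lambie-Hanson \cite{FLH}. Both kinds have instances that follow from Martin's
Maximum and refute square principles. Our aim is to describe completely how they
relate to one another below $\aleph_\omega$, for sets of ordinals of countable
cofinality.

We write $S^\lambda_\theta$ for the set of ordinals below $\lambda$ of cofinality
$\theta$, and $\lim(C)$ for the set of limit points of $C$ below $\sup(C)$. A set
$Y$ \emph{reflects at} $\gamma$ if $\cf(\gamma)>\omega$ and $Y\cap\gamma$ is
stationary in $\gamma$. The four families of principles can be defined together.

\begin{definition}\label{def:principles}
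Let $\lambda\ge\omega_2$ be regular, let $S\subseteq\lambda$ be stationary, and let
$\theta$ be a nonzero cardinal.
\begin{enumerate}
\item A \emph{matrix over $S$ of width $\theta$} is a family
$\langle Y_{\alpha,i}\mid\alpha<\lambda,\ i<\theta\rangle$ of stationary subsets of
$S$. Its \emph{column} $\alpha$ \emph{reflects at} $\gamma$ if $Y_{\alpha,i}$
reflects at $\gamma$ for every $i<\theta$.
\item A subset of an ordinal $\gamma$ of uncountable cofinality is
\emph{$\tR$-large} if it is nonempty, \emph{$\tU$-large} if it is unbounded,
\emph{$\tS$-large} if it is stationary, and \emph{$\tD$-large} if it contains a
club. We call $\tR,\tU,\tS,\tD$ the \emph{types}.
\item The \emph{principle of type $\tau$ and width $\theta$} says that for every
matrix over $S$ of width $\theta$ there is $\gamma<\lambda$ of uncountable
cofinality such that
\[\{\alpha<\gamma\mid\text{column $\alpha$ reflects at $\gamma$}\}\]
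is $\tau$-large. For $\tau=\tR,\tU,\tS,\tD$ it is denoted by $\refl(\theta,S)$,
$\uDSR(\theta,S)$, $\sDSR(\theta,S)$, $\DSR(\theta,S)$, respectively. Writing
${<}\kappa$ in place of $\theta$ means that the columns may have varying sizes less
than $\kappa$.
\end{enumerate}
\end{definition}

Thus $\refl(\theta,S)$ is the usual statement that any $\theta$ many stationary
subsets of $S$ reflect at a common point. Each principle becomes stronger as the
width grows, and
\[
\DSR(\theta,S)\Rightarrow\sDSR(\theta,S)\Rightarrow\uDSR(\theta,S)\Rightarrow\refl(\theta,S).
\]
Fuchs and Lambie-Hanson found two further implications.

\begin{theorem}[{\cite[Lemmas 2.4 and 2.5]{FLH}}]\label{thm:FLH}
Let $\lambda\ge\omega_2$ be regular and let $S\subseteq\lambda$ be stationary.
\begin{enumerate}
\item $\uDSR({<}\lambda,S)$ is equivalent to $\DSR({<}\lambda,S)$, and to Larson's
principle $\OSR(S)$.
\item $\DSR(1,S)$ implies $\refl(\omega,S)$.
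\end{enumerate}
\end{theorem}

They also showed, from large cardinals and for $S=S^\lambda_\omega$, that none of
the displayed arrows reverses in general \cite[\S3]{FLH}. Earlier separations
between different widths of $\refl$ are due to Beaudoin \cite{Beaudoin} and to
Hayut and Lambie-Hanson \cite{HLH}. More recent work of Cox and Fuchs \cite{CF} and
of Fuchs and Sakai \cite{FS} locates the diagonal principles relative to versions
of the strong reflection principle. Two gaps in the picture were singled out in
\cite{FLH}. Question 6.1 there asks whether $\DSR(1,S^\lambda_\omega)$, or
$\DSR(\omega,S^\lambda_\omega)$, is compatible with a failure of simultaneous
reflection for $\omega_1$ many sets. Question 6.3 asks whether
$\sDSR({<}\kappa,S^{\kappa^+}_\omega)$ is compatible with the failure of
$\DSR(1,S^{\kappa^+}_\omega)$ for an uncountable $\kappa$. Beyond these lies the
general problem of which combinations of the principles can hold, at one cardinal
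or at several. The following invariant captures it.

\begin{definition}
Let $2\le n<\omega$. The \emph{spectrum} of $\omega_n$ is the quadruple $(d,s,u,r)$
of the least widths at which $\DSR$, $\sDSR$, $\uDSR$ and $\refl$, respectively,
fail for $S^{\omega_n}_\omega$. An entry is $\omega_n$ if the corresponding
principle holds at every width below $\omega_n$. A quadruple $(d,s,u,r)$ of nonzero
cardinals $\le\omega_n$ is \emph{admissible for $\omega_n$} if
\begin{enumerate}[label=(C\arabic*)]
\item $d\le s\le u\le r$;
\item if $u=\omega_n$, then $d=\omega_n$;
\item $d=1$ or $d\ge\omega_1$.
\end{enumerate}
\end{definition}

Every spectrum satisfies (C1) and, by Theorem \ref{thm:FLH}, (C2). Constraint (C3)
is our first result. It says that the countable levels of the $\DSR$ hierarchy
collapse.

\begin{theorem}\label{thm:collapse}
Let $\lambda\ge\omega_2$ be regular and let $S\subseteq\lambda$ be a stationary set
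of singular ordinals. Then $\DSR(1,S)$ is equivalent to $\DSR(\omega,S)$.
\end{theorem}

The main theorem is that there are no other constraints, either at one cardinal or
between different ones.

\begin{theorem}\label{thm:main}
Suppose that there are infinitely many supercompact cardinals. For each $n\ge2$, let
$w^n$ be a quadruple admissible for $\omega_n$. Then there is a forcing extension in
which, for every $n\ge2$, the spectrum of $\omega_n$ is $w^n$.
\end{theorem}

Here an entry $\omega_j$ of $w^n$ is of course read as the $\omega_j$ of the
extension. An Easton-type theorem for the reflection of single sets was proved by
S.~Friedman and Levine \cite{FL}. The one principle for $S^{\omega_n}_\omega$ from
Definition \ref{def:principles} that the spectrum does not decide is
$\sDSR({<}\omega,S^{\omega_n}_\omega)$, in the case $s=\omega$. It can be made to
hold or to fail at will; see Remark \ref{rem:finite}. At $\omega_2$ we can give
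optimal hypotheses.

\begin{theorem}\label{thm:strength}
Let $w$ be admissible for $\omega_2$. The statement that $w$ is the spectrum of
$\omega_2$ is equiconsistent with ZFC if $w=(1,1,1,1)$, with a Mahlo cardinal if
$w=(1,1,1,2)$, and with a weakly compact cardinal in every other case.
\end{theorem}

Both questions above have positive answers, and not only below $\aleph_\omega$.

\begin{corollary}\label{cor:questions}
\begin{enumerate}
\item Assume $\MM^{++}$, and let $\lambda\ge\omega_2$ be regular. Then some
$\lambda$-strategically closed poset forces that $\DSR(\omega,S^\lambda_\omega)$
holds and $\refl(\omega_1,S^\lambda_\omega)$ fails.
\item Let $\mu$ be a regular uncountable cardinal below a supercompact cardinal.
Then, in a forcing extension with no new sequences of length less than $\mu$,
$\sDSR({<}\mu,S^{\mu^+}_\omega)$ holds and $\DSR(1,S^{\mu^+}_\omega)$ fails.
\end{enumerate}
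\end{corollary}

As in \cite{FLH}, we add counterexamples by initial segments. The difference lies in
how the remaining principles are verified. In \cite{FLH}, one destroys part of the
counterexample so as to restore an indestructible reflection principle. We instead
apply a forcing axiom in the ground model to a poset of descending sequences of
conditions. Friedman's property \cite{Friedman}, the statement that stationary sets
of ordinals of countable cofinality contain closed copies of $\omega_1$, enters
twice. A form of it gives $\DSR(\omega,S^\lambda_\omega)$, and its \emph{failure} at
a smaller cardinal $\nu$ makes the poset of sequences $\nu$-closed. Posets that add
failures of Friedman's property, and their interaction with Martin's Maximum, were
studied by Jakob \cite{Jakob}. For related uses of descending sequences in the
preservation of forcing axioms, see Yoshinobu \cite{Yoshinobu}.

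Section \ref{sec:imp} contains the ZFC results, including Theorem
\ref{thm:collapse}. Theorem \ref{thm:main} and Corollary \ref{cor:questions} are
proved in Section \ref{sec:sep}, and Theorem \ref{thm:strength} in Section
\ref{sec:strength}. Section \ref{sec:questions} describes what is left open.

\section{Implications}\label{sec:imp}

The problem of refining $\lambda$ many stationary subsets of $\lambda$ to disjoint
ones goes back to Fodor; see \cite{BHM,IR}. We need the following case, which may
well be known. The first paragraph of the proof is Shelah's club guessing argument
\cite{Shelah}.

\begin{lemma}\label{lem:refine}
Let $\lambda$ be regular. For $\alpha<\lambda$, let $Y_\alpha$ be a stationary subset
of $S^\lambda_{\theta_\alpha}$, where $\theta_\alpha$ is an infinite regular cardinal
and $\theta_\alpha^+<\lambda$. Then there are pairwise disjoint stationary sets
$Y'_\alpha\subseteq Y_\alpha$.
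\end{lemma}

\begin{proof}
For each limit $\delta<\lambda$, fix a cofinal $e_\delta\subseteq\delta$ of order
type $\cf(\delta)$. If $C$ is a club and $\delta\in\lim(C)$, then
\[e_\delta[C]=\{\max(C\cap(\beta+1))\mid\beta\in e_\delta\setminus\min(C)\}\]
is a cofinal subset of $C\cap\delta$. For each $\alpha$, there is a club $C_\alpha$
such that every club includes $e_\delta[C_\alpha]$ for some
$\delta\in Y_\alpha\cap\lim(C_\alpha)$. Otherwise we could build a decreasing
sequence of clubs $\langle C^i\mid i\le\theta_\alpha^+\rangle$ such that
$e_\delta[C^i]\not\subseteq C^{i+1}$ whenever $\delta\in Y_\alpha\cap\lim(C^i)$. Take
$\delta\in Y_\alpha\cap\lim(C^{\theta_\alpha^+})$. For each $\beta\in e_\delta$, the
ordinal $\max(C^i\cap(\beta+1))$ is eventually constant or eventually undefined as
$i$ approaches $\theta_\alpha^+$. As $|e_\delta|=\theta_\alpha$, there is $i$ with
$e_\delta[C^i]=e_\delta[C^{i+1}]\subseteq C^{i+1}$, a contradiction.

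Let $C$ be the diagonal intersection of the clubs $C_\alpha$, and put
$c_\delta=e_\delta[C]$ for $\delta\in\lim(C)$. We have:
\begin{enumerate}
\item[$(*)$] for each $\alpha$ and each club $D$, there is
$\delta\in Y_\alpha\cap\lim(C)$ such that a final segment of $c_\delta$ is included
in $D$.
\end{enumerate}
Indeed, choose $\delta\in Y_\alpha\cap\lim(C_\alpha)$ with
$e_\delta[C_\alpha]\subseteq(C\cap D)\setminus(\alpha+1)$. Since
$C\setminus(\alpha+1)\subseteq C_\alpha$, we have
$\max(C\cap(\beta+1))=\max(C_\alpha\cap(\beta+1))\in D$ for all
$\beta\in e_\delta\setminus\min(C_\alpha)$.

Call $\xi$ an \emph{$\alpha$-point} if for every club $D$ there is
$\delta\in Y_\alpha\cap\lim(C)$ with $\xi\in c_\delta$ and
$c_\delta\setminus(\xi+1)\subseteq D$. The $\alpha$-points are unbounded in
$\lambda$. If not, then each sufficiently large $\xi$ has a counterexample $D_\xi$.
Apply $(*)$ to the diagonal intersection of the $D_\xi$. Any sufficiently large
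$\xi$ in the resulting $c_\delta$ satisfies
$c_\delta\setminus(\xi+1)\subseteq D_\xi$, contrary to the choice of $D_\xi$.

Recursively choose an $\alpha$-point $\xi_\alpha>\sup_{\alpha'<\alpha}\xi_{\alpha'}$,
and let $\Xi=\{\xi_\alpha\mid\alpha<\lambda\}$. Then $\Xi\cap\lim(\Xi)=\emptyset$.
Let $Y'_\alpha$ be the set of $\delta\in Y_\alpha\cap\lim(C)$ such that $\xi_\alpha$
is the largest element of $c_\delta\cap\Xi$. These sets are pairwise disjoint. Given
a club $D$, apply the definition of an $\alpha$-point to $\xi_\alpha$ and
$D\cap\lim(\Xi)$. The resulting $\delta$ lies in $Y'_\alpha\cap D$.
\end{proof}

The idea of the next proof is that, once the sets are disjoint, an ordinal can
remember the finite path by which it was reached.

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Assume $\DSR(1,S)$, and let $\langle Y_{\alpha,n}\mid\alpha<\lambda,\ n<\omega\rangle$
be a matrix over $S$. By Fodor's lemma we may shrink each entry so that its members
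have a fixed infinite cofinality $\theta$. The shrunken entry reflects at some
$\gamma<\lambda$, and then $\theta^+\le\cf(\gamma)<\lambda$. Hence Lemma
\ref{lem:refine} applies to any list of $\lambda$ many entries.

Fix $\pi:\omega\to\omega\times\omega$ that takes every value infinitely often and is
such that $\pi(k)=(m,n)$ implies $m\le k$. Choose pairwise disjoint stationary sets
$T_\sigma$, indexed by the nonempty finite sequences $\sigma$ from $\lambda$, so that
\[T_\sigma\subseteq Y_{\sigma(m),n}\quad\text{whenever $\sigma$ has length $k+1$ and
$\pi(k)=(m,n)$.}\]
For $\beta<\lambda$, let $\sigma_\beta=\sigma^\frown\langle\beta\rangle$ if
$\beta\in T_\sigma$, and let $\sigma_\beta=\langle\beta\rangle$ if $\beta$ belongs to
no $T_\sigma$. By $\DSR(1,S)$, there are $\gamma$ and a club $F\subseteq\gamma$ such
that $T_{\sigma_\beta}$ reflects at $\gamma$ for all $\beta\in F$.

Fix $\alpha\in F$ and $n<\omega$, and let $m+1$ be the length of $\sigma_\alpha$, so
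that $\sigma_\alpha(m)=\alpha$. Starting from $\beta_0=\alpha$, we can recursively
choose $\beta_{j+1}\in F\cap T_{\sigma_{\beta_j}}$, because $T_{\sigma_{\beta_j}}$
reflects at $\gamma$. Then $\sigma_{\beta_j}$ extends $\sigma_\alpha$ and has length
$m+j+1$. Choose $j$ with $\pi(m+j)=(m,n)$. Then
$T_{\sigma_{\beta_j}}\subseteq Y_{\alpha,n}$, so $Y_{\alpha,n}$ reflects at $\gamma$.
\end{proof}

It follows that the spectrum of each $\omega_n$ is admissible. The next lemma is the
reason that the collapse stops at $\omega$: a matrix of countable width can always
avoid one of $\omega_1$ many disjoint sets.

\begin{lemma}\label{lem:kernel}
Let $\lambda\ge\omega_2$ be regular, let
$\langle Y_{\alpha,n}\mid\alpha<\lambda,\ n<\omega\rangle$ be a matrix over a
stationary $S\subseteq\lambda$, and let $\langle B_i\mid i<\omega_1\rangle$ be
pairwise disjoint. Then there are $i<\omega_1$ and a nonempty
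$X\subseteq S\setminus B_i$ such that $X\cap Y_{\alpha,n}$ is stationary for all
$\alpha\in X$ and $n<\omega$.
\end{lemma}

\begin{proof}
For each $i$, let $X^i_0=S\setminus B_i$, let
\[X^i_{\rho+1}=\{\alpha\in X^i_\rho\mid X^i_\rho\cap Y_{\alpha,n}
\text{ is stationary for all }n<\omega\},\]
and take intersections at limit stages. If one of these sequences stabilizes at a
nonempty set, we are done. Suppose that none does. For $\alpha\in S\setminus B_i$,
let $\rho_i(\alpha)$ be the $\rho$ with $\alpha\in X^i_\rho\setminus X^i_{\rho+1}$.

For $\alpha\in S$ and $n<\omega$, consider those $i<\omega_1$ for which
$\alpha\notin B_i$ and $X^i_{\rho_i(\alpha)}\cap Y_{\alpha,n}$ is nonstationary. As
$\lambda>\omega_1$, we can pick $b(\alpha,n)\in Y_{\alpha,n}$ outside
$X^i_{\rho_i(\alpha)}$ for all these $i$. Let $Z\subseteq S$ be nonempty, countable
and closed under the maps $\alpha\mapsto b(\alpha,n)$. Choose $i$ with
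$Z\cap B_i=\emptyset$, and choose $\alpha\in Z$ with $\rho_i(\alpha)$ minimal. For
some $n$, the set $X^i_{\rho_i(\alpha)}\cap Y_{\alpha,n}$ is nonstationary. Then
$b(\alpha,n)\in Z$ and $\rho_i(b(\alpha,n))<\rho_i(\alpha)$, a contradiction.
\end{proof}

We also record that some form of Friedman's property is unavoidable in Corollary
\ref{cor:questions}(1).

\begin{lemma}\label{lem:necessary}
Suppose that $\theta$ is infinite, $\theta^+<\lambda$, $\DSR(\theta,S)$ holds for a
stationary $S\subseteq\lambda$, and $\refl(\theta^+,S)$ fails. Then every
$g:\lambda\to\theta^+$ is bounded on a club in some $\gamma<\lambda$ with
$\cf(\gamma)\ge\max(\theta,\omega_1)$.
\end{lemma}

\begin{proof}
Let $\langle T_i\mid i<\theta^+\rangle$ witness the failure of $\refl(\theta^+,S)$.
Let column $\alpha$ list the sets $T_i$ for $i\le g(\alpha)$, together with $\theta$
many fixed disjoint stationary subsets of $S$. If the columns indexed by a club
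$F\subseteq\gamma$ reflect at $\gamma$, then $\cf(\gamma)\ge\theta$, and $g$ is
bounded on $F$ because some $T_i$ does not reflect at $\gamma$.
\end{proof}

\section{Separations}\label{sec:sep}

We use one poset to add counterexamples of all four types. After introducing it, we
prove a single reflection lemma for its extensions and derive all of the surviving
principles from that lemma.

\subsection{Forcing axioms}

A poset is \emph{$\nu$-closed} if descending sequences of length less than $\nu$
have lower bounds. It is \emph{$\nu$-strategically closed} if the player who moves at
even stages, including limits, can keep a descending sequence going through all
stages below $\nu$.

Let $\nu$ be regular and uncountable. $\FA^{++}_\nu(\bb B)$ says that, given $\nu$
many dense subsets of $\bb B$ and $\nu$ many $\bb B$-names for stationary subsets of
$\nu$, there is a filter $h$ that meets the dense sets and is such that
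$\dot Z^h=\{\xi\mid\exists b\in h\ b\Vdash\xi\in\dot Z\}$ is stationary for each of
the names $\dot Z$. The axiom $\MM^{++}$ asserts $\FA^{++}_{\omega_1}(\bb B)$ for all
$\bb B$ that preserve stationary subsets of $\omega_1$. It can be forced from a
supercompact cardinal $\kappa$ by a poset of size $\kappa$ \cite{FMS}. We write
$\FA^{++}_\nu(\text{closed})$ if $\FA^{++}_\nu(\bb B)$ holds for all separative
$\nu$-closed $\bb B$. The following fact is standard; compare \cite{FMS}.

\begin{fact}\label{fact:levy}
If $\kappa>\nu$ is supercompact, then $\Col(\nu,{<}\kappa)$ forces
$\FA^{++}_\nu(\text{\rm closed})$.
\end{fact}

\begin{proof}
Let $G$ be generic, let $\bb B\in V[G]$ be separative and $\nu$-closed, and let
$j:V\to M$ witness a sufficient degree of supercompactness of $\kappa$. By the
absorption theorem \cite[\S14]{Cummings}, $\Col(\nu,{<}j(\kappa))$ factors in $M$ as
$\Col(\nu,{<}\kappa)$, followed by $\bb B$, followed by a $\nu$-closed poset. Lift
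$j$ to $j:V[G]\to M[G*h*H]$ accordingly. The set $j[h]$ belongs to $M[G*h*H]$ and
generates a filter on $j(\bb B)$. This filter meets the images of the dense sets and
interprets $j(\dot Z)$ as a superset of $\dot Z^h$, which remains stationary after
$\nu$-closed forcing. Now use elementarity.
\end{proof}

We also need the finite case of a theorem of Foreman and Magidor on mutual
stationarity.

\begin{fact}[\cite{FM}]\label{fact:mutual}
Let $\rho_0<\dots<\rho_k$ be regular uncountable cardinals, let
$Z_j\subseteq S^{\rho_j}_\omega$ be stationary for $j\le k$, let $\chi$ be a large
regular cardinal, and let $x\in H_\chi$. Then there is a countable $N\prec H_\chi$
with $x\in N$ and $\sup(N\cap\rho_j)\in Z_j$ for all $j\le k$.
\end{fact}

\begin{definition}
A \emph{guide} on a regular uncountable $\nu$ is a stationary
$E\subseteq S^\nu_\omega$ such that $\zeta\setminus E$ is stationary in $\zeta$ for
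every $\zeta<\nu$ of uncountable cofinality.
\end{definition}

Note that $S^{\omega_1}_\omega$ is a guide on $\omega_1$. For $\nu>\omega_1$, a guide
is the same thing as a counterexample to Friedman's property.

\subsection{Forcing preliminaries}

Fix regular uncountable cardinals $\mu<\lambda$ and a quadruple
$w=(w_\tD,w_\tS,w_\tU,w_\tR)$ of nonzero cardinals. A type $\tau$ is \emph{active} if
$w_\tau\le\mu$. The set $\Lambda$ of \emph{labels} consists of
\begin{itemize}
\item the \emph{neutral labels} $\star_j$, for $j<\mu$;
\item one further label $\circ$;
\item the \emph{matrix labels} $(\tau,\alpha,i)$, where $\tau$ is active,
$\alpha<\lambda$ and $i<w_\tau$. Such a label has \emph{type} $\tau$, \emph{column}
$\alpha$ and \emph{row} $i$.
\end{itemize}
For $A\subseteq\Lambda$ and active $\tau$, let
\[\full_\tau(A)=\{\alpha<\lambda\mid(\tau,\alpha,i)\in A\text{ for all }i<w_\tau\}.\]
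If $p$ maps an ordinal $\delta$ to $\Lambda$ and $\gamma\le\delta$ has uncountable
cofinality, then the \emph{trace} $\tr(p,\gamma)$ is the set of labels $\ell$ such
that $p^{-1}\{\ell\}$ reflects at $\gamma$.

\begin{definition}
The poset $\bb P(\lambda,\mu,w)$ consists of all functions $p:\delta\to\Lambda$, with
$\delta<\lambda$, that satisfy the following conditions.
\begin{enumerate}[label=(P\arabic*)]
\item If $p(\eta)$ is a matrix label, then its column is less than $\eta$.
\item For each $\gamma\le\delta$ of uncountable cofinality, $\tr(p,\gamma)$ contains
a neutral label.
\item For each such $\gamma$ and each active $\tau$, the set
$\full_\tau(\tr(p,\gamma))$ is not $\tau$-large in $\gamma$.
\end{enumerate}
The order is end-extension, and $\delta$ is the \emph{height} of $p$. The union of a
generic filter is called the \emph{generic labeling}.
\end{definition}

\begin{lemma}\label{lem:basic}
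The poset $\bb P(\lambda,\mu,w)$ is $\omega_1$-closed and $\lambda$-strategically
closed. Its generic labeling $f$ has domain $\lambda$, and the following statements
hold in the extension, as well as in any further extension by $\lambda$-closed
forcing.
\begin{enumerate}
\item For every label $\ell$ and every stationary $T\subseteq S^\lambda_\omega$ from
the ground model, $T\cap f^{-1}\{\ell\}$ is stationary.
\item $S^\lambda_\omega\cap f^{-1}\{\circ\}$ is a guide on $\lambda$.
\item For each active $\tau$, the principle of type $\tau$ and width $w_\tau$ fails
for $S^\lambda_\omega$.
\item Every stationary subset of $\lambda$ has a stationary subset on which $f$ is
constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of a countable chain of conditions is a condition, and any condition can
be extended by one point, with any label allowed by (P1). A winning strategy is to
append $\star_0$ to the union of the previous moves at each turn after the first. At
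a limit stage of uncountable cofinality, the union then takes the value $\star_0$ on
a club in its height, so its trace there is $\{\star_0\}$. It follows that there are
conditions of arbitrarily large height below any condition.

For (1), let $p$ force that $\dot C$ is a club. Take a countable $N\prec H_\chi$ that
contains the poset, $p$, $\dot C$ and $\ell$, with $\delta=\sup(N\cap\lambda)\in T$.
The union of an $N$-generic sequence below $p$ has height $\delta$. Appending $\ell$
gives a condition that forces $\delta\in\dot C$ and $\dot f(\delta)=\ell$. Statement
(2) follows from (1) and (P2). By (1) and (P3), the sets
$S^\lambda_\omega\cap f^{-1}\{(\tau,\alpha,i)\}$ form a counterexample as required in
(3). Statement (4) follows from (P1), Fodor's lemma and $\mu<\lambda$. Finally,
$\lambda$-closed forcing preserves stationary subsets of $\lambda$ and adds no
bounded subsets of $\lambda$.
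\end{proof}

We now isolate the sets of labels that can reflect together.

\begin{definition}\label{def:good}
Let $f:\lambda\to\Lambda$, and let $\nu<\lambda$ be regular and uncountable. For
$A\subseteq\Lambda$, put $S_A=S^\lambda_\omega\cap f^{-1}[A]$. We call $A$
\emph{$\nu$-good} if there are a neutral label $\star\in A$ and a club
$C\subseteq\lambda$ such that, for each active $\tau$ with $w_\tau\le\nu$, the
corresponding clause below holds.
\begin{itemize}
\item[($\tR$)] $\full_\tR(A)=\emptyset$.
\item[($\tU$)] $\full_\tU(A)\subseteq\min(C)$.
\item[($\tS$)] $\full_\tS(A)\cap C=\emptyset$.
\item[($\tD$)] $\full_\tD(A)\cap C\cap f^{-1}\{\star\}=\emptyset$.
\end{itemize}
\end{definition}

\subsection{Reflection in the generic extension}\label{subsec:reflection}

To treat several cardinals at once, we work with a finite iteration. Let
$\nu<\lambda_0<\dots<\lambda_l=\lambda$ be regular uncountable cardinals, and let
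\[\bb Q=\bb P_0*\dot{\bb C}_0*\dots*\dot{\bb P}_l*\dot{\bb C}_l.\]
Here $\dot{\bb P}_m$ names a poset $\bb P(\lambda_m,\mu_m,w^m)$ whose parameters are
fixed in $V$, and $\dot{\bb C}_m$ names a $\lambda_m$-closed poset, possibly trivial.
We assume that all $\lambda_m$ and $\mu_m$ stay regular. Then $\bb Q$ is
$\omega_1$-closed and adds no $\nu$-sequences. The iterands after $\dot{\bb C}_m$ add
no subsets of $\lambda_m$, so Lemma \ref{lem:basic} holds for each of the generic
labelings $f_m$ in the $\bb Q$-extension. The symbols $f$, $w$, $S_A$ and the word
``good'' refer to the last labeling $f_l$.

\begin{lemma}\label{lem:reflection}
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\FA^{++}_\nu(\text{\rm closed})$ holds and that there is a guide
on $\nu$. Then $\bb Q$ forces $\DSR(\nu,S_A)$ for every $\nu$-good $A$.
\item Suppose that $\nu=\omega_1$ and $\MM^{++}$ holds. Then $\bb Q$ forces the
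following. Let $A$ be $\omega_1$-good, as witnessed by $\star$ and $C$. Let
$X\subseteq S_A$, and let $\langle Y_{\alpha,i}\mid\alpha<\lambda,\ i<\omega_1\rangle$
be a matrix over $S^\lambda_\omega$. Suppose that $X\cap f^{-1}\{\star\}$ is
stationary and that $X\cap Y_{\alpha,i}$ is stationary for all $\alpha\in X$ and
$i<\omega_1$. Then there are $\gamma<\lambda$ of uncountable cofinality and a club
$F\subseteq\gamma$ such that column $\alpha$ reflects at $\gamma$ for every
$\alpha\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together. Let $E$ be a guide on $\nu$, with
$E=S^{\omega_1}_\omega$ if $\nu=\omega_1$. Fix a condition $q^*$ that forces the
hypotheses about names $\dot A$, $\dot C$, $\dot X$, $\dot Y_{\alpha,i}$ and a label
$\star$. In part (a), $\dot X$ names $S_A$ and the $\dot Y_{\alpha,i}$ name a matrix
over $S_A$ of width $\nu$. We will find an extension of $q^*$ that forces the
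conclusion.

Call $q\in\bb Q$ \emph{determined} if, for each $m\le l$, the part of $q$ before
$\dot{\bb P}_m$ decides the height of the $\dot{\bb P}_m$-coordinate of $q$. Denote
this height by $h_m(q)$, and put $h(q)=h_l(q)$. The determined conditions are dense,
since we can decide the heights one at a time, from $m=l$ downwards. So we may assume
that $q^*$ is determined and forces $\min(\dot C)<h(q^*)$.

Given a descending sequence $\langle q_\xi\mid\xi<\zeta\rangle$ of determined
conditions and a limit ordinal $\xi\le\zeta$, let
\[\delta^m_\xi=\sup_{\eta<\xi}h_m(q_\eta)\quad\text{and}\quad\delta_\xi=\delta^l_\xi.\]
Such a sequence is a \emph{run} if $0<\zeta\le\nu$, $q_0=q^*$, and the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item If $\xi+1<\zeta$, then $h_m(q_\xi)<h_m(q_{\xi+1})$ for all $m\le l$, and
$q_{\xi+1}$ forces that $\dot C$ meets the interval $[h(q_\xi),h(q_{\xi+1}))$.
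\item If $\xi<\zeta$ is a limit ordinal, then $q_\xi$ forces
$\dot f_m(\delta^m_\xi)=\star_0$ for all $m<l$, and it forces
$\dot f(\delta_\xi)=\ell_\xi$ for some label $\ell_\xi$. If
$\ell_\xi=(\tau,\alpha,i)$ and $w_\tau\le\nu$, then $q_\xi$ also decides the set
$\{i'<w_\tau\mid(\tau,\alpha,i')\in\dot A\}$.
\item If $\xi<\zeta$ is a limit ordinal, then $q_\xi\Vdash\delta_\xi\in\dot X$ in case
$\xi\in E$, and $\ell_\xi=\star$ in case $\xi\notin E$.
\end{enumerate}
At every limit stage $\xi$ of a run, $q_\xi$ forces $\delta_\xi\in\dot C$ and
$\ell_\xi\in\dot A$.

\begin{claim}\label{claim:bound}
Let $\langle q_\xi\mid\xi<\zeta\rangle$ be a run of limit length. Suppose that
$\cf(\zeta)=\omega$ or that $\{\xi<\zeta\mid\ell_\xi=\star\}$ is stationary in
$\zeta$. Then the run has a determined lower bound that forces
$\dot f_m(\delta^m_\zeta)=\star_0$ for $m<l$ and $\dot f(\delta_\zeta)=\star$.
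\end{claim}

\begin{proof}
We define the lower bound coordinate by coordinate. At $\dot{\bb C}_m$ we use
$\lambda_m$-closure. At $\dot{\bb P}_m$ we take a name for the union $p$ of the given
coordinates, extended by the label $\star_0$ if $m<l$ and by $\star$ if $m=l$. We must
see that the part already defined forces $p$ to be a condition. Only (P2) and (P3) at
$\gamma=\delta^m_\zeta$ are in question, and only if $\cf(\zeta)>\omega$.

In that case, the ordinals $\delta^m_\xi$, for limit $\xi<\zeta$, form a club in
$\gamma$. No $\nu$-sequences have been added, so stationarity in $\gamma$ is the same
as in $V$. If $m<l$, then $p$ is constant on this club and $\tr(p,\gamma)=\{\star_0\}$,
so we are done. Suppose that $m=l$. Then
\[\star\in\tr(p,\gamma)\subseteq\{\ell_\xi\mid\xi<\zeta\text{ is a limit ordinal}\},\]
which gives (P2). Let $\tau$ be active. If $w_\tau>\nu$, then
$\full_\tau(\tr(p,\gamma))=\emptyset$, since the trace has size at most $\nu$.

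Suppose that $w_\tau\le\nu$ and $\alpha\in\full_\tau(\tr(p,\gamma))$. Then every label
$(\tau,\alpha,i)$ is some $\ell_\xi$, and so it is forced into $\dot A$ by a member of
the run. By (R2), a single member of the run decides which of these labels belong to
$\dot A$. That member must therefore force $\alpha\in\full_\tau(\dot A)$. Now consult
Definition \ref{def:good}. If $\tau=\tR$, there is no such $\alpha$. If $\tau=\tU$,
then $\alpha<h(q^*)<\gamma$. If $\tau=\tS$, then $\alpha$ is outside the club of all
$\delta_\xi$. If $\tau=\tD$, then $\alpha$ is outside the stationary set
$\{\delta_\xi\mid\ell_\xi=\star\}$. In each case $\full_\tau(\tr(p,\gamma))$ is not
$\tau$-large in $\gamma$.
\end{proof}

Let $\bb B$ be the set of runs of successor length, ordered by end-extension, and let
$\last(b)$ be the last entry of $b\in\bb B$. Observe:
\begin{enumerate}
\item[$(\dagger)$] if $b\in\bb B$ and $q\le\last(b)$, then there are $q'\le q$, with
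all $h_m(q')$ as large as we like below $\lambda_m$, such that
$b^\frown\langle q'\rangle\in\bb B$.
\end{enumerate}
In particular, $\bb B$ is a tree that splits at every node, so it is separative.

In part (a), $\bb B$ is $\nu$-closed. For let a run of limit length $\zeta<\nu$ be
given. If $\cf(\zeta)>\omega$, then $\zeta\setminus E$ is stationary in $\zeta$. So by
(R3), Claim \ref{claim:bound} always applies, and the lower bound it provides
satisfies (R2) at stage $\zeta$. It also satisfies (R3): if $\zeta\in E$, then
$\delta_\zeta$ has countable cofinality and receives the label $\star\in\dot A$, so
$\delta_\zeta$ is forced into $\dot X=S_{\dot A}$.

\begin{claim}\label{claim:stationary}
\begin{enumerate}[label=(\roman*)]
\item $\bb B$ adds no sequences of length less than $\nu$, and its generic run has
length $\nu$.
\item Let $E'\subseteq E$ be stationary, let $b\in\bb B$, and suppose that $\last(b)$
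forces $\dot Z$ to be a stationary subset of $\dot X$. Then $b$ forces that, for the
generic run, $\{\xi\in E'\mid q_\xi\Vdash_{\bb Q}\delta_\xi\in\dot Z\}$ is stationary
in $\nu$.
\end{enumerate}
\end{claim}

\begin{proof}
We first describe a construction. Let $E'$, $b$ and $\dot Z$ be as in (ii), and let
$G$ be $\bb Q$-generic with $\last(b)\in G$. Put
$\bb B_G=\{b'\in\bb B\mid\last(b')\in G\}$. If $D\in V$ is dense in $\bb B$ and
$b'\in\bb B_G$, then $(\dagger)$ shows that the last entries of the proper extensions
of $b'$ in $D$ are dense below $\last(b')$. Hence $b'$ has a proper extension in
$D\cap\bb B_G$.

In $V[G]$, use Fact \ref{fact:mutual} to find a countable $N\prec H_\chi$, containing
all relevant objects, such that
\[\sup(N\cap\nu)\in E',\qquad f_m(\sup(N\cap\lambda_m))=\star_0\ \text{ for }m<l,
\qquad\sup(N\cap\lambda)\in\dot Z^G.\]
Choose a strictly descending sequence $\langle b_k\mid k<\omega\rangle$ in
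$N\cap\bb B_G$, starting with $b$, that meets every dense subset of $\bb B$ in
$N\cap V$. This sequence belongs to $V$. Its union is a run of limit length
$\xi\le\sup(N\cap\nu)$, and $\delta^m_\xi=\sup(N\cap\lambda_m)$ for all $m\le l$, by
$(\dagger)$. Since $\bb Q$ is $\omega_1$-closed, $G$ contains a lower bound for the
conditions $\last(b_k)$. By the choice of $N$, we can extend it within $G$ to a
determined $q_\xi$ that satisfies (R2) and forces $\delta_\xi\in\dot Z$. Provided that
$\xi\in E$, appending $q_\xi$ yields a condition $b^+\in\bb B$ below all of the $b_k$.

In part (a), statement (i) follows from $\nu$-closure and $(\dagger)$. In part (b),
every countable limit ordinal is in $E$, so the construction with $\dot Z=\dot X$
always yields $b^+$. Thus the intersection of countably many dense open subsets of
$\bb B$ is dense. By induction on $\zeta<\omega_1$, the conditions of length greater
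than $\zeta$ are then dense. This proves (i).

By (i), the length $\xi$ in the construction equals $\sup(N\cap\nu)\in E'$, so $b^+$
always exists. If $N$ contains a given $\bb B$-name $\dot D$ for a club in $\nu$, then
$b^+$ forces that $\dot D$ is unbounded in $\xi$, and hence that $\xi\in\dot D$. As
$b$ may be replaced by any of its extensions, (ii) follows.
\end{proof}

In part (b), it follows from Claim \ref{claim:stationary} that $\bb B$ preserves
stationary subsets of $\omega_1$. So $\FA^{++}_\nu(\bb B)$ holds in both parts. Call
a run of length $\nu$ \emph{rich} if the sets
\[Z_*=\{\xi\in E\mid\ell_\xi=\star\}\quad\text{and}\quad
Z_{\zeta,i}=\{\xi\in E\setminus(\zeta+1)\mid
q_\xi\Vdash\delta_\xi\in\dot Y_{\delta_\zeta,i}\},\]
for limit $\zeta<\nu$ and $i<\nu$, are all stationary in $\nu$. The generic run is
rich. For $Z_*$, apply Claim \ref{claim:stationary}(ii) to a name for
$X\cap f^{-1}\{\star\}$. For $Z_{\zeta,i}$, take any $b$ of length greater than
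$\zeta$ and apply the claim to a name for $X\cap Y_{\delta_\zeta,i}$. This set is
forced by $\last(b)$ to be stationary. In part (a) that is clear, and in part (b) it
holds because $q_\zeta\Vdash\delta_\zeta\in\dot X$.

Whether $\xi$ belongs to one of these sets depends only on the first $\xi+1$ entries
of the run. Therefore $\FA^{++}_\nu(\bb B)$ gives a rich run in $V$. This is the only
use of the forcing axioms.

By Claim \ref{claim:bound}, the rich run has a lower bound $q$. Let
$\gamma=\delta_\nu<\lambda$, and let $F$ be the club of all $\delta_\zeta$ for limit
$\zeta<\nu$. For $\delta_\zeta\in F$ and $i<\nu$, the condition $q$ forces that
$\dot Y_{\delta_\zeta,i}$ includes $\{\delta_\xi\mid\xi\in Z_{\zeta,i}\}$. The latter
set is stationary in $\gamma$, and it remains so because $\bb Q$ adds no
$\nu$-sequences. So $q$ forces the conclusion.
\end{proof}

\subsection{Separation results}

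It remains to find enough good sets. In the next two lemmas, we work in an extension
by a poset $\bb Q$ as above, whose last labeling $f$ was added by
$\bb P(\lambda,\mu,w)$, and we write $w=(d,s,u,r)$.

\begin{lemma}\label{lem:countable}
If all entries of $w$ are uncountable and the conclusion of Lemma
\ref{lem:reflection}(b) holds, then $\DSR(\omega,S^\lambda_\omega)$ holds.
\end{lemma}

\begin{proof}
Given a matrix of width $\omega$, add the set $S^\lambda_\omega\cap f^{-1}\{\star_0\}$
to every column. For $i<\omega_1$, let $B_i$ be the set of $\eta<\lambda$ such that
$f(\eta)$ is a matrix label of row $i$. Take $i$ and
$X\subseteq S^\lambda_\omega\setminus B_i$ from Lemma \ref{lem:kernel}. Let $A$ be the
set of all labels other than the matrix labels of row $i$. Then
$\full_\tau(A)=\emptyset$ for every active $\tau$, so $A$ is $\omega_1$-good with
$\star=\star_0$. Moreover, $X\subseteq S_A$ and $X\cap f^{-1}\{\star_0\}$ is
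stationary. Repeat entries to obtain width $\omega_1$, and apply the hypothesis.
\end{proof}

\begin{lemma}\label{lem:weaker}
Suppose that $d\le s\le u\le\mu$, that $u\le r\le\mu^+$, and that $\DSR(\mu,S_A)$
holds for every $\mu$-good $A$. Then $\refl({<}r,S^\lambda_\omega)$,
$\uDSR({<}u,S^\lambda_\omega)$ and $\sDSR({<}s,S^\lambda_\omega)$ hold.
\end{lemma}

\begin{proof}
Let a matrix over $S^\lambda_\omega$ be given. By Lemma \ref{lem:basic}(4), we may
assume that $f$ is constant on each entry. Let $x_\alpha$ be the set of values that
$f$ takes on the entries of column $\alpha$, and let $c_\alpha\subseteq\lambda$ be the
set of columns of the matrix labels in $x_\alpha$. If $\tau$ is active and
$|x_\alpha|<w_\tau$, fix a row $i_\tau(\alpha)<w_\tau$ in which $x_\alpha$ has no label
of type $\tau$. We will use $\DSR(\mu,S_A)$ for nonempty columns of varying sizes at
most $\mu$, which is harmless because entries can be repeated.

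\emph{The principle $\refl$.} Suppose that the columns have size less than $r$, and
let $A=x_0\cup\{\star_0\}$. If $\tR$ is active, then $\full_\tR(A)=\emptyset$. The set
$c_0$ is bounded in $\lambda$, so a final segment of $\lambda$ witnesses that $A$ is
$\mu$-good. Applying $\DSR(\mu,S_A)$ to the matrix in which every column is a copy of
column $0$, we find a point at which column $0$ reflects.

\emph{The principle $\uDSR$.} Suppose that the columns have size less than $u$. For
$\alpha\in S^\lambda_\mu$, the set $c_\alpha\cap\alpha$ is bounded in $\alpha$. Hence
there are $\varepsilon<\lambda$ and a stationary $J\subseteq S^\lambda_\mu$ such that
$c_\alpha\cap\alpha\subseteq\varepsilon$ for $\alpha\in J$, and such that $i_\tU$, and
also $i_\tR$ if $\tR$ is active, are constant on $J$. Choose an unbounded
$I\subseteq J$ so that $I\cap\lim(I)=\emptyset$ and $c_\alpha\subseteq\alpha'$
whenever $\alpha<\alpha'$ are in $I$. Then $C=\lim(I)\setminus\varepsilon$ is disjoint
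from $c_\alpha$ for every $\alpha\in I$. Let
\[A=\{\star_0\}\cup\bigcup_{\alpha\in I}x_\alpha.\]
This set omits a whole row of type $\tU$, and one of type $\tR$ if $\tR$ is active,
and none of its labels has a column in $C$. So $A$ is $\mu$-good.

Form a new matrix over $S_A$ whose column $\alpha$ consists of the set $C\cap S_A$
and the entries of the old column $\min(I\setminus\alpha)$. Let $\gamma$ and a club
$F\subseteq\gamma$ witness $\DSR(\mu,S_A)$ for it. Then $\gamma\in\lim(I)$, so
$\{\min(I\setminus\alpha)\mid\alpha\in F\}$ is an unbounded subset of $\gamma$. The
old columns indexed by this set reflect at $\gamma$.

\emph{The principle $\sDSR$.} Suppose that the columns have size less than $s$. Since
$|c_\alpha|<\mu$, there is $j(\alpha)<\mu$ with $\star_{j(\alpha)}\notin f[c_\alpha]$.
Choose a stationary $I\subseteq S^\lambda_\omega\cap f^{-1}\{\star_0\}$ on which
$j(\alpha)$ has a constant value $j$, and on which $i_\tau$ is constant for each
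active $\tau\ne\tD$. Let
\[A=\{\star_0,\star_j\}\cup\bigcup_{\alpha\in I}x_\alpha.\]
Then $\full_\tau(A)=\emptyset$ for each active $\tau\neq\tD$, and
$\full_\tD(A)\subseteq\bigcup_{\alpha\in I}c_\alpha$ is disjoint from
$f^{-1}\{\star_j\}$. So $\star_j$ and $C=\lambda$ witness that $A$ is $\mu$-good.

Form a new matrix over $S_A$ whose column $\alpha$ consists of the set $I$ and, if
$\alpha\in I$, the entries of the old column $\alpha$. Let $\gamma$ and a club
$F\subseteq\gamma$ witness $\DSR(\mu,S_A)$ for it. Then $F\cap I$ is stationary in
$\gamma$, and the old columns indexed by $F\cap I$ reflect at $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the least supercompact cardinal to force $\MM^{++}$, and call the resulting model
$V_2$. Let $\kappa_1=\omega_1$ and $\kappa_2=\omega_2$, and let
$\kappa_3<\kappa_4<\cdots$ be supercompact in $V_2$. For $j\ge1$, read each entry
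$\omega_j$ of a quadruple $w^n$ as $\kappa_j$. Force with the full support iteration
whose stage $n$, for $2\le n<\omega$, is
\[\bb P(\kappa_n,\kappa_{n-1},w^n)*\dot{\Col}(\kappa_n,{<}\kappa_{n+1}).\]
Let $V_n$ be the model just before stage $n$. By induction on $n$, the following hold
in $V_n$.
\begin{itemize}
\item $\kappa_j=\omega_j$ for $1\le j\le n$, and $\kappa_j$ is supercompact for $j>n$.
\item $\FA^{++}_{\kappa_{n-1}}(\text{closed})$ holds, and there is a guide on
$\kappa_{n-1}$.
\end{itemize}
For $n=2$, the second statement follows from $\MM^{++}$. At later stages it follows
from Fact \ref{fact:levy} and Lemma \ref{lem:basic}(2). The rest of the iteration is
$\kappa_{n+1}$-strategically closed over $V_{n+1}$, so it adds no subsets of
$\kappa_n$. It therefore suffices to compute the spectrum of $\lambda=\kappa_n$ in
$V_{n+1}$. Write $\mu=\kappa_{n-1}$ and $w^n=(d,s,u,r)$.

By Lemma \ref{lem:basic}(3), each entry of the spectrum is at most the corresponding
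entry of $w^n$. For the reverse inequalities, note that if $2\le k\le n$, then stages
$k$ through $n$ form, over $V_k$, a poset $\bb Q$ as in Subsection
\ref{subsec:reflection}, with $\nu=\kappa_{k-1}$.

Consider $\DSR$ first. By (C3), there are three cases. If $d=1$, there is nothing to
prove. If $d=\omega_1$, apply Lemma \ref{lem:reflection}(b) over $V_2$, and then Lemma
\ref{lem:countable}, to get $\DSR(\omega,S^\lambda_\omega)$. Otherwise $d=\kappa_k$
for some $k$ with $2\le k\le n$. Then all entries of $w^n$ exceed $\nu=\kappa_{k-1}$,
so the set of all labels is $\nu$-good. Lemma \ref{lem:reflection}(a), applied over
$V_k$, gives $\DSR(\kappa_{k-1},S^\lambda_\omega)$.

If $u=\lambda$, then $d=\lambda$ by (C2), and we are done. If $u\le\mu$, apply Lemma
\ref{lem:reflection}(a) over $V_n$, with $\nu=\mu$. Lemma \ref{lem:weaker} then gives
the remaining three inequalities.
\end{proof}

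\begin{proof}[Proof of Corollary \ref{cor:questions}]
For (1), force with $\bb P(\lambda,\omega_1,w)$, where all entries of $w$ are
$\omega_1$, and use Lemmas \ref{lem:basic}, \ref{lem:reflection}(b) and
\ref{lem:countable}.

For (2), let $\kappa>\mu$ be supercompact. If $\mu>\omega_1$, first add a guide on
$\mu$ by forcing with any poset $\bb P(\mu,\omega_1,w)$. Then force with
$\Col(\mu,{<}\kappa)$, and finally with $\bb P(\mu^+,\mu,(1,\mu,\mu,\mu))$. The
conclusion follows from Fact \ref{fact:levy} and Lemmas \ref{lem:basic},
\ref{lem:reflection}(a) and \ref{lem:weaker}.
\end{proof}

\begin{remark}\label{rem:finite}
The principles $\refl({<}\omega,S)$ and $\uDSR({<}\omega,S)$ follow from their
instances of fixed finite width. For $\uDSR$, pass to an unbounded set $I$ of columns
of the same size and reindex as in the proof of Lemma \ref{lem:weaker}. By Theorem
\ref{thm:collapse}, $\DSR({<}\omega,S^\lambda_\omega)$ is equivalent to
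$\DSR(1,S^\lambda_\omega)$. So the spectrum decides every principle for
$S^{\omega_n}_\omega$ except $\sDSR({<}\omega,S^{\omega_n}_\omega)$ when $s=\omega$.
In that case this principle holds in our model. We can also make it fail, at any
chosen set of such $n$, without changing the spectra.

To do so, fix in the ground model a function $\varphi:\lambda\to\omega\setminus\{0\}$
each of whose fibers meets $S^\lambda_\omega$ in a stationary set. Use only the labels
$(\tS,\alpha,i)$ with $i<\varphi(\alpha)$, and adjust the definition of $\full_\tS$
accordingly. The generic labeling now refutes $\sDSR({<}\omega,S^\lambda_\omega)$. The
only argument that changes is the last part of the proof of Lemma \ref{lem:weaker},
where we are now given a matrix of fixed finite width $\theta$. Instead of making
$i_\tS$ constant, use Lemma \ref{lem:basic}(1) and Fodor's lemma to arrange that, for
some $\varepsilon<\lambda$, all $\alpha\in I$ satisfy $\varphi(\alpha)>\theta$ and
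$c_\alpha\cap\alpha\subseteq\varepsilon$. Let $C$ be the club of all
$\beta>\varepsilon$ such that $c_\alpha\subseteq\beta$ for every $\alpha<\beta$. A
label of $A$ with column $\beta\in C$ can only come from $x_\beta$, with $\beta\in I$,
and then $|x_\beta|<\varphi(\beta)$. Hence $\full_\tS(A)\cap C=\emptyset$, and $A$ is
again $\mu$-good.
\end{remark}

\section{Consistency strength at $\omega_2$}\label{sec:strength}

For the lower bounds we use an argument due to Rinot \cite{Rinot}, which we include
for convenience. Recall that a $\square(\lambda)$-sequence consists of clubs
$C_\beta\subseteq\beta$, for limit $\beta<\lambda$, such that
$C_\delta=C_\beta\cap\delta$ whenever $\delta\in\lim(C_\beta)$, and such that no club
$C\subseteq\lambda$ satisfies $C\cap\delta=C_\delta$ for all $\delta\in\lim(C)$.

\begin{lemma}\label{lem:square}
If $\lambda\ge\omega_2$ is regular and $\square(\lambda)$ holds, then
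$\uDSR(1,S^\lambda_\omega)$ and $\refl(2,S^\lambda_\omega)$ both fail.
\end{lemma}

\begin{proof}
For $\xi<\lambda$, consider the regressive function
$m_\xi(\beta)=\min(C_\beta\setminus\xi)$ on $S^\lambda_\omega\setminus(\xi+1)$. If the
fiber $m_\xi^{-1}\{\eta\}$ reflects at $\gamma$, then it meets $\lim(C_\gamma)$, so
$\eta=\min(C_\gamma\setminus\xi)$. Thus no two fibers of $m_\xi$ reflect at the same
point, and it is enough to find $\xi$ such that $m_\xi$ has $\lambda$ many stationary
fibers.

If there is no such $\xi$, then by Fodor's lemma there is $g:\lambda\to\lambda$ such
that, for each $\xi$, we have $m_\xi(\beta)<g(\xi)$ outside a nonstationary set. By
normality, stationarily many $\beta\in S^\lambda_\omega$ satisfy $m_\xi(\beta)<g(\xi)$
for all $\xi<\beta$. Let $D$ be the club of limit ordinals closed under $g$. For each
such $\beta$ we have $D\cap\beta\subseteq\lim(C_\beta)$. So the clubs $C_\delta$, for
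$\delta\in D$, end-extend one another, and their union contradicts the definition of a
$\square(\lambda)$-sequence.
\end{proof}

For the upper bound, let $\bb F(X)$ denote Friedman's forcing for a stationary
$X\subseteq S^{\omega_2}_\omega$. Its conditions are the closed bounded subsets of $X$
of countable order type, ordered by end-extension. It adds no $\omega$-sequences, it
adds a club in $\omega_2^V$ of order type $\omega_1$ inside $X$, and it preserves the
stationarity of every stationary subset of $X$; compare \cite{FMS}. We use the
following results of Jensen \cite{Jensen} as a black box.

\begin{fact}\label{fact:jensen}
Subcomplete forcing adds no reals and preserves stationary subsets of $\omega_1$. All
$\omega_1$-closed posets are subcomplete, and under CH so is $\bb F(X)$. Two-step
iterations of subcomplete posets are subcomplete. In a revised countable support
iteration of nontrivial subcomplete posets, in which each step collapses the size of
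the preceding initial segment to $\omega_1$, all initial segments and their quotients
are subcomplete.
\end{fact}

\begin{lemma}\label{lem:weaklycompact}
Let $\kappa$ be weakly compact and let $w$ be admissible for $\omega_2$. There is a
forcing extension in which $\kappa=\omega_2$ and both conclusions of Lemma
\ref{lem:reflection} hold for $\nu=\omega_1$ and $\bb Q=\bb P(\omega_2,\omega_1,w)$.
\end{lemma}

\begin{proof}
After a small forcing, we may assume CH. Let $\bb R$ be the revised countable support
iteration of length $\kappa$ that does the following at each stage. It forces with
$\bb P(\omega_2,\omega_1,w)$, as computed at that stage; it selects a stationary
$X\subseteq S^{\omega_2}_\omega$ by an atomic forcing; it forces with $\bb F(X)$; and
it collapses the size of the iteration so far to $\omega_1$ with countable conditions.
Fact \ref{fact:jensen} applies. As usual, $\bb R$ is the direct limit of its initial
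segments, has the $\kappa$-cc, and makes $\kappa=\omega_2=2^{\omega_1}$. Let $H$ be
$\bb R$-generic, and let $\bb P=\bb P(\omega_2,\omega_1,w)^{V[H]}$.

\begin{claim}\label{claim:FA}
In $V[H]$, suppose that $p\in\bb P$ forces $\dot X$ to be a stationary subset of
$S^{\omega_2}_\omega$. Then $\FA^{++}_{\omega_1}(\bb A)$ holds, where $\bb A$ is the
part of $\bb P*\bb F(\dot X)$ below $p$.
\end{claim}

\begin{proof}
Since $\bb P$ is $\omega_1$-closed, we may regard $\bb A$ as the set of pairs $(p',c)$
with $p'\le p$, $c\in V[H]$ and $p'\Vdash c\in\bb F(\dot X)$. Thus
$\bb A\subseteq H_\kappa^{V[H]}$. Let $\omega_1$ many dense sets and names for
stationary subsets of $\omega_1$ be given, the latter in the form of nice names. In
$V$, take a transitive $M\prec H_{\kappa^+}$ of size $\kappa$ that is closed under
sequences of length less than $\kappa$ and contains $\bb R$ and $\bb R$-names for all
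of these objects. By weak compactness, there is an elementary $j:M\to N$ with critical
point $\kappa$, where $N$ is transitive and closed under sequences of length less than
$\kappa$, and $M\in N$; see \cite[\S16]{Cummings}.

The iteration $j(\bb R)$ begins with $\bb R$. The model $N[H]$ computes $\bb P$
correctly and agrees that $p$ forces $\dot X$ to be stationary. So, below a condition
that selects $\dot X$, stage $\kappa$ of $j(\bb R)$ begins with $\bb A$. Let $a$ be
$\bb A$-generic over $V[H]$, let $H'$ be generic for the rest of $j(\bb R)$, and lift
$j$ to $j:M[H]\to N[H*a*H']$. As $j$ fixes the elements of $\bb A$, the set $a$
generates a filter on $j(\bb A)$ that meets the images of the given dense sets. For
each given name $\dot Z$, this filter interprets $j(\dot Z)$ as a superset of
$\dot Z^a$. That set is stationary in $N[H*a]$, and it remains so in $N[H*a*H']$ by
Fact \ref{fact:jensen}. By elementarity, $M[H]$ contains a filter as required. It
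works in $V[H]$, because the two models have the same subsets of $\omega_1$.
\end{proof}

Work in $V[H]$, in the setting of either part of the proof of Lemma
\ref{lem:reflection}, with $\nu=\omega_1$, $\bb Q=\bb P$ and $\lambda=\omega_2$. We
only need a rich run. Force with $\bb P*\bb F(\dot X)$ below $q^*$, obtaining the
labeling $f$ and a club $c\subseteq X$ of order type $\omega_1$. In this extension,
define a run of length $\omega_1$ that consists of initial segments of $f$, as
follows. At successor stages, go far enough to satisfy (R1) and to pass another point
of $c$. At a limit stage $\xi$, we then have $\delta_\xi\in c\subseteq X$. Go far
enough to satisfy (R2) and (R3), and to decide the statements
$\delta_\xi\in\dot Y_{\delta_\zeta,i}$ for all limit $\zeta<\xi$ and $i<\omega_1$.
This is possible because $\bb P$ adds no $\omega_1$-sequences.

All proper initial segments of this run lie in $V[H]$. The ordinals $\delta_\xi$ form
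a club in $\lambda$, and the sets $X\cap f^{-1}\{\star\}$ and
$X\cap Y_{\delta_\zeta,i}$ are still stationary in $\lambda$. So the run is rich. Apply
Claim \ref{claim:FA} to the dense sets that decide its proper initial segments, and to
the names for the sets $Z_*$ and $Z_{\zeta,i}$. The result is a rich run in $V[H]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strength}]
Force with $\bb P(\omega_2,\omega_1,w)$ over the model of Lemma
\ref{lem:weaklycompact}. The computation in the proof of Theorem \ref{thm:main}, for
$n=2$, shows that the spectrum of $\omega_2$ is $w$. So a weakly compact cardinal
always suffices.

If $\omega_2$ is not weakly compact in $L$, then $\square(\omega_2)$ holds
\cite{Todorcevic}. By Lemma \ref{lem:square}, the spectrum is then $(1,1,1,1)$ or
$(1,1,1,2)$. So every other spectrum requires a weakly compact cardinal. The spectrum
in $L$ is $(1,1,1,1)$. Finally, $\refl(1,S^{\omega_2}_\omega)$ implies that $\omega_2$
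is Mahlo in $L$, and Harrington and Shelah \cite{HS} force this principle while making
any given Mahlo cardinal $\omega_2$. If we start with the least Mahlo cardinal of $L$,
then $\square(\omega_2)$ holds in their model, and the spectrum is $(1,1,1,2)$.
\end{proof}

\section{Questions}\label{sec:questions}

We have not determined the consistency strength of the spectra of $\omega_n$ for
$n>2$, and we have not addressed Question 6.2 of \cite{FLH}, which concerns square
sequences. We close with three problems raised by the proofs.

Above $\aleph_\omega$, singular widths appear. By Lemma \ref{lem:necessary}, a
negative answer to the next question would require a form of Friedman's property for
closed sets of order type at least $\theta^+$, which our method does not supply.

\begin{question}
Suppose that $\theta$ is singular and $\lambda>\theta^+$ is regular. Does
$\DSR(\theta,S^\lambda_\omega)$ imply $\refl(\theta^+,S^\lambda_\omega)$?
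\end{question}

A similar difficulty arises for sets of ordinals of uncountable cofinality. These can
reflect only at points whose cofinality is at least $\omega_2$, although Theorem
\ref{thm:collapse} applies to them.

\begin{question}
Does $\DSR(1,S^{\omega_3}_{\omega_1})$ imply
$\refl(\omega_1,S^{\omega_3}_{\omega_1})$?
\end{question}

Lastly, the restriction to singular ordinals in Theorem \ref{thm:collapse} was used
only to obtain a disjoint refinement.

\begin{question}
Does $\DSR(1,S)$ imply $\DSR(\omega,S)$ when $S$ is a stationary set of regular
cardinals?
\end{question}

\end{document}
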